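\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Analytic Continuation of Eigenvalues of the Dicke Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dicke model of two-level atoms interacting with one bosonic mode, as a function of a complex coupling constant. For the quartic oscillator, Bender and Wu predicted, and Eremenko and Gabrielov proved, that all eigenvalues of the same parity are branches of one analytic function. Using a local model at the branch points and some strong coupling estimates, we prove the same statement for the Dicke model, for every number of atoms and every nonzero real level splitting. This includes the quantum Rabi model.
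\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
Fix a real number $\omega\neq0$ and a spin $j\in\{\frac12,1,\frac32,\dots\}$. Let $V$ be the irreducible representation of $\mathrm{SU}(2)$ of dimension $2j+1$, with spin operators $S_x,S_y,S_z$. Let $\mathcal F$ be the Fock space of one boson, and put $N=a^\dagger a$ and $Q=a+a^\dagger$. The \emph{Dicke Hamiltonian} \cite{Di} for $2j$ atoms is the operator
\[H(g)=N+\omega S_z+g\,QS_x\]
on $\mathcal F\otimes V$. For $j=\frac12$ it is the quantum Rabi model. It commutes with the parity operator $\Pi=(-1)^N\rho$, where $\rho=(-1)^{S_z+j}$, and we write $H^\pm(g)$ for its restrictions to the two eigenspaces of $\Pi$. These have discrete spectrum for every $g\in\CC$, and the sets
\[\Sigma^\pm=\{(g,E)\in\CC^2: E\text{ is an eigenvalue of }H^\pm(g)\}\]
are analytic curves, the \emph{spectral curves}. In this paper we determine their irreducible components.

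\subsection{Irreducibility of spectral curves}
Bender and Wu \cite{BW} discovered that the eigenvalues of the quartic oscillator with a given parity are analytic continuations of one another. This was proved forty years later by Eremenko and Gabrielov \cite{EG1}, using the Nevanlinna theory of second order equations with polynomial coefficients. The corresponding theorem for the Mathieu equation is due to Sch\"afke \cite{MSW}, who studied sums of eigenvalues over a component. His method was developed by Volkmer \cite{Vo}, and by Djakov and Mityagin \cite{DM}, who treated certain tridiagonal pencils with diagonal $k^2$ arising from a simplified Jaynes--Cummings model. For finite tridiagonal pencils, see the recent work of Shapiro \cite{Sh}.

Neither method applies directly to $H(g)$. Its eigenvalue equation is a system of rank $2j+1$ with $2j+1$ finite singular points, and the gaps in the spectrum of $H(0)$ are bounded. To our knowledge the following problem was open even for one atom.

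\begin{problem}[The Bender--Wu problem for the Dicke model]\label{prob}
Are the curves $\Sigma^+$ and $\Sigma^-$ irreducible?
\end{problem}

\subsection{Symmetries}
A decomposition of the spectral curve is an analytic form of a quantum number. So Problem~\ref{prob} is also a precise version of the question, central to the discussion of integrability in \cite{Br1,Br2}, of whether the model has a symmetry other than parity. For closely related models the answer to Problem~\ref{prob} is negative. If $\omega=0$, the spectral curve is a union of parabolas and lines. In the rotating wave approximation it is a union of infinitely many algebraic curves. For two atoms with suitably chosen unequal splittings, there is an eigenvalue independent of $g$ \cite{P+}.

\subsection{Main results}
By a \emph{level} we mean one of the real analytic functions $\lambda:\RR\to\RR$ which list the eigenvalues of $H^+(g)$ or $H^-(g)$ for real $g$.

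\begin{theorem}\label{main}
For every $j\ge\frac12$ and every real $\omega\ne0$, the curves $\Sigma^+$ and $\Sigma^-$ are irreducible and distinct. In particular, any two levels of the same parity are analytic continuations of one another.
\end{theorem}

The theorem and its proof have the following consequences.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item Let $p(g)$ be an entire family of bounded idempotents commuting with the resolvent of $H(g)$. Then $p(g)$ is one of the constant families $0$, $1$, $\frac12(1\pm\Pi)$.
\item The Taylor series at $g=0$ of a level $\lambda$ has radius of convergence $O(\lambda(0)^{-1/2})$ as $\lambda(0)\to\infty$.
\end{enumerate}
\end{corollary}

The proof has two parts. In \S2 we look at energies near a large integer $M$ and couplings of size $M^{-1/2}$. There the spectral curve converges to the quasi-energy curve of a driven spin, a limit which goes back to Shirley \cite{Shi}. For $j\ge1$ the limit curve is reducible. However, the first correction smooths some of its singular points, and the local model is the quasi-exactly solvable quartic of Bender and Boettcher \cite{BB}. This puts all but finitely many levels on one component. In \S\S3--4 we exclude a component with finitely many levels. Following Sch\"afke's idea, we show that the sum of these levels would be a polynomial in $g$, which is incompatible with their behavior as $g\to+\infty$.

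\section{Background}

From now on we fix a sign $\pm$ and write $\Sigma=\Sigma^\pm$. Levels are levels of $H^\pm$.

\subsection{The spectral curve}
The operator $QS_x$ is $N$-bounded with relative bound zero. Hence $H^\pm(g)$ is a self-adjoint entire family of type (A) with compact resolvent, and we have the following.

\begin{fact}[{\cite[VII, \S\S1--3]{Ka}}]\label{kato}
If a circle avoids the spectrum of $H^\pm(g_0)$, then for $g$ near $g_0$ the eigenvalues inside it, with algebraic multiplicity, are the roots of a monic polynomial with coefficients holomorphic in $g$. For real $g$, the eigenvalues are listed by a sequence of real analytic functions $\lambda$, and $\lambda'=\langle\Psi,QS_x\Psi\rangle$ for a unit eigenvector $\Psi$ with eigenvalue $\lambda$.
\end{fact}

Thus $\Sigma$ is a closed analytic curve with discrete fibers over the $g$-plane. It has countably many irreducible components, which are the closures of the connected components of its smooth locus. Two of them meet in a discrete set. For a component $Z$ and a level $\lambda$, the set of real $g$ with $(g,\lambda(g))\in Z$ is either discrete or all of $\RR$. So every level lies on exactly one component.

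\begin{lemma}\label{apriori}
Put $c(g)=j|\omega|+2j^2|g|^2$. Every $(g,E)\in\Sigma$ satisfies
\[|E|\le3\Re E+4c(g).\]
Moreover, the functions $\sqrt{\lambda+c(1)+1}$, for $\lambda$ a level, are uniformly Lipschitz on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a unit eigenvector and $\nu=\|a\Psi\|$. Then $|\langle\Psi,QS_x\Psi\rangle|\le2j\nu$, so
\[|E-\nu^2|\le j|\omega|+2j|g|\nu\le\tfrac12\nu^2+c(g).\]
Hence $\nu^2\le2(\Re E+c(g))$ and $|E|\le\frac32\nu^2+c(g)$, which gives the first claim. The second follows from $|\lambda'|\le2j\nu$.
\end{proof}

\subsection{Polar sets}
We will use the following standard results of potential theory.

\begin{fact}[{\cite[Chapter 3]{Ra}}]\label{polar}
If $\psi\not\equiv-\infty$ is subharmonic on $\CC$, then $\{\psi=-\infty\}$ is polar. The complement of a countable set in $\RR$ is not polar. Closed polar sets are removable for bounded holomorphic functions.
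\end{fact}

\section{High levels}

\subsection{A periodic equation}
Put $h(\theta)=\omega S_z+z\cos\theta\,S_x$. For $j|\eps z|<2$, consider the equation
\begin{equation}\label{ode}
\Bigl(1+\frac{\eps z}{2}e^{-i\theta}S_x\Bigr)U'(\theta)=i\bigl(\mu-h(\theta)\bigr)U(\theta),\qquad U(\theta)\in V.
\end{equation}
Let $W$ be its transfer matrix from $0$ to $\pi$, and define the holomorphic function
\[D(z,\mu,\eps)=\det(\pm\rho W-1).\]

\begin{lemma}\label{exact}
Let $(z,\mu)$ range over a compact subset of $\CC^2$. For all large even $M$,
\[\Bigl(\frac{z}{2\sqrt M},\,M+\mu\Bigr)\in\Sigma\iff D(z,\mu,1/M)=0.\]
\end{lemma}

\begin{proof}
Since $\rho S_x\rho=-S_x$, equation \eqref{ode} is invariant under $U(\theta)\mapsto\rho U(\theta+\pi)$. So $D=0$ if and only if there is a nonzero solution with $\rho U(\theta+\pi)=\pm U(\theta)$.

Realize $\mathcal F$ as the Bargmann space of entire functions of $w$, with $a^\dagger=w$ and $a=\partial_w$. It contains all entire functions of exponential type. The eigenvalue equation reads
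\begin{equation}\label{barg}
(w+gS_x)u'+(\omega S_z+gwS_x-E)u=0.
\end{equation}
For $g=z/(2\sqrt M)$, $E=M+\mu$ and $\eps=1/M$, the substitution $u(\sqrt Me^{i\theta})=e^{iM\theta}U(\theta)$ turns \eqref{barg} into \eqref{ode}. This proves one implication.

Conversely, let $U=\sum_lU_le^{il\theta}$ be a solution as above. Then
\[(l+\omega S_z-\mu)U_l+\frac z2S_x\bigl(U_{l-1}+(1+\eps(l+1))U_{l+1}\bigr)=0.\]
For $l<-M$ we have $|1+\eps(l+1)|\le\eps|l|$, and this coefficient vanishes for $l=-M-1$. Dividing by $|l|$ gives
\[\sup_{l<-M}|U_l|\le C\eps\sup_{l<-M}|U_l|,\]
with $C$ depending only on the compact set. For large $M$ these coefficients therefore vanish. So $u=\sum_lU_l(w/\sqrt M)^{M+l}$ is a holomorphic solution of \eqref{barg} in $|w|<\sqrt M$. This disc contains all finite singular points of \eqref{barg}, and outside it the equation has the form $u'=A(w)u$ with $A$ bounded. Hence $u$ is entire of exponential type, and is an eigenvector of the required parity.
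\end{proof}

\subsection{The limit curve}
We regard $S_x,S_z,h$ as elements of $\mathfrak{sl}_2(\CC)$, in the basis of $\CC^2$ in which
\[S_x=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_z=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
For $G\in\mathrm{SL}_2(\CC)$ let $G_V$ denote its action on $V$. Let $G(\theta)$ solve $G'=-ihG$ with $G(0)=1$, and put
\[R(z)=e^{i\pi S_z}G(\pi)=\begin{pmatrix}0&i\\i&0\end{pmatrix}G(\pi),\qquad f(z)=\tfrac12\operatorname{tr}R(z).\]
The function $f$ is entire. At $\eps=0$ we have $\pm\rho W=e^{i\pi(\mu-\mu_0)}R(z)_V$, where $\mu_0=-j$ for the sign $+$ and $\mu_0=1-j$ for the sign $-$. Writing $f(z)=\cos\pi\kappa$, we find that the zeros of $D(z,\cdot,0)$ are
\begin{equation}\label{zeros}
\mu_{k,m}=\mu_0+2k+2m\kappa,\qquad k\in\ZZ,\quad m\in\{-j,\dots,j\}.
\end{equation}

\begin{definition}
Let $z_0\ne0$ be a simple zero of $f^2-1$. The trace on $\mathrm{SL}_2$ is critical at $\pm1$, so $R(z_0)$ is not scalar, and has a unique eigenvector $v_0$ up to scale. Put $v(\theta)=G(\theta)v_0$. We call $z_0$ \emph{nondegenerate} if
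\begin{equation}\label{integral}
\int_0^\pi e^{-i\theta}\det(v,S_xv)\det(v,hv)\,d\theta\ne0.
\end{equation}
\end{definition}

\begin{proposition}\label{arc}
There is an arc $\gamma$ in the $z$-plane which $f$ maps homeomorphically onto the semicircle $\{e^{it}:0\le t\le\pi\}$, and whose endpoints are nondegenerate simple zeros of $f^2-1$.
\end{proposition}

\begin{proof}
Let $z_n=2\pi n+\frac\pi4+\frac i2\log(2\pi n)$. We take $z=z_n+\zeta=x+iy$, with $\zeta$ in a compact set, and let $n\to\infty$. Then $y\to\infty$ and $e^y=O(\sqrt x)$.

\emph{Step 1}: We approximate the solutions of $v'=-ihv$. Put
\[I(\theta)=\int_0^\theta e^{-iz\sin t}\,dt.\]
By van der Corput's lemma, the integral of $e^{-ix\sin t}$ over any subinterval of $[0,\pi]$ is $O(x^{-1/2})$. We integrate by parts against $e^{y\sin t}$, which is monotone on each half of $[0,\pi]$. This shows that $I$ is uniformly bounded, that $I(\theta)\to0$ for $\theta<\pi/2$, and that $I(\pi)-I(\theta)\to0$ for $\theta>\pi/2$.

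Write $v=(e^{-\frac i2z\sin\theta}\xi,\ e^{\frac i2z\sin\theta}\eta)$. The equation becomes
\[\xi'=-\tfrac{i\omega}2e^{iz\sin\theta}\eta,\qquad\eta'=-\tfrac{i\omega}2e^{-iz\sin\theta}\xi.\]
The function $\tilde\eta=\eta+\frac{i\omega}2I\xi$ satisfies $\tilde\eta'=\frac{i\omega}2I\xi'$. So $(\xi,\tilde\eta)$ solves a linear system whose coefficients are $O(e^{-y\sin\theta})$, and these tend to zero in $L^1[0,\pi]$. By Gronwall's inequality, for bounded initial data,
\begin{equation}\label{approx}
\xi(\theta)=\xi(0)+o(1),\qquad\eta(\theta)=\eta(0)-\tfrac{i\omega}2I(\theta)\xi(0)+o(1),
\end{equation}
uniformly on $[0,\pi]$. In particular
\begin{equation}\label{Rlim}
f(z)=\tfrac\omega4I(\pi)+o(1),\qquad R(z)=\begin{pmatrix}2f(z)&i\\i&0\end{pmatrix}+o(1).
\end{equation}

\emph{Step 2}: We construct the arc. We have
\[I(\pi)+\int_0^\pi e^{iz\sin t}\,dt=2\pi J_0(z),\]
and the second integral tends to zero. Hankel's formula
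\[J_0(z)=\sqrt{2/(\pi z)}\,\bigl(\cos(z-\pi/4)+O(e^y/|z|)\bigr)\]
now gives
\[f(z_n+\zeta)\longrightarrow\omega\sqrt{\pi/8}\;e^{-i\zeta}\]
locally uniformly in $\zeta$. The limit has a holomorphic right inverse on a neighborhood of the semicircle. By Rouch\'e's theorem so does $f(z_n+\cdot)$ for large $n$, with values in a fixed compact set. This gives $\gamma$, and its endpoints are simple zeros of $f^2-1$.

\emph{Step 3}: We check nondegeneracy. Let $z$ be an endpoint, with $f(z)=\sigma\in\{1,-1\}$. By \eqref{Rlim} we may take $v_0=(1,i\sigma+o(1))$. By \eqref{approx}, the functions $\xi,\eta$ are bounded, and $\xi\eta$ tends to $i\sigma$ for $\theta<\pi/2$ and to $-i\sigma$ for $\theta>\pi/2$. Moreover
\[\det(v,S_xv)=-\xi\eta,\qquad\det(v,S_zv)=O(e^y)=O(|z|^{1/2}).\]
So the integral in \eqref{integral}, divided by $z$, tends to $-\int_0^\pi e^{-i\theta}\cos\theta\,d\theta=-\pi/2$. Any large $n$ therefore works.
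\end{proof}

Let $\Omega\subset\CC$ be the set of $z$ for which the eigenvalues of $R(z)_V$ are distinct. Its complement is the preimage under $f$ of a finite subset of $[-1,1]$. Hence the complement is discrete, and $\Omega$ is connected and contains $\gamma$ minus its endpoints. By \eqref{zeros},
\[\Lambda=\{(z,\mu):z\in\Omega,\ D(z,\mu,0)=0\}\]
is a covering space of $\Omega$ on which $\partial_\mu D\ne0$.

\subsection{The local model}
Let $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ in some basis of $\CC^2$, and let them act on $V$. The polynomial below defines the algebraic spectral locus of the quartic of \cite{BB}. Irreducibility of such loci was studied by other means in \cite{EG2}; we give a direct proof of what we need.

\begin{lemma}\label{model}
For $b\ne0$, the polynomial $P(x,s)=\det_V(x+X+sY+bY^2)$ is irreducible.
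\end{lemma}

\begin{proof}
Conjugating by a diagonal matrix and rescaling $x$ and $s$, we may assume $b=1$. Put $d=2j$, and identify $V$ with the polynomials of degree at most $d$ in $w$, so that $Y=\partial_w$ and $X=d\cdot w-w^2\partial_w$. Then $P$ is the determinant of
\[L=\partial_w^2+(s-w^2)\partial_w+d\cdot w+x.\]
Note that $L$ raises the degree of a nonzero polynomial of degree less than $d$ by exactly one.

We first show that the gradient of $P$ does not vanish on $P=0$. At such a point, $\ker L$ is spanned by a monic polynomial $u$ of degree $d$. Its roots $w_1,\dots,w_d$ are simple, since $L$ has no finite singular points. On polynomials consider the bilinear form
\[(p,q)=\sum_k\frac{p(w_k)q(w_k)}{u'(w_k)^2}.\]
The polynomials $u_k=u/(w-w_k)$ form a basis in degree less than $d$. From $Lu=0$ we compute $(u_k,Lu_l)=-2/(w_k-w_l)^2$ for $k\ne l$. Thus $(p,Lq)=(Lp,q)$ whenever $p$ and $q$ have degree less than $d$.

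Suppose $\partial_xP=\partial_sP=0$. As $L$ has corank one, this means that $u=Lp$ and $u'=Lq$ for some $p,q\in V$. Subtracting multiples of $u$, we may assume that $p$ and $q$ have degree less than $d$. Then $p$ has degree exactly $d-1$, and
\[0=(Lp,q)=(p,Lq)=\sum_k\frac{p(w_k)}{u'(w_k)}.\]
The last sum is the leading coefficient of $p$, a contradiction.

Now suppose $P=P_1P_2$ is a nontrivial factorization. As $P$ is monic in $x$, we may take both factors monic of positive degree in $x$. As $s\to+\infty$ the roots of $P$ are $(2m+o(1))\sqrt s$, for $m=-j,\dots,j$. So the resultant of $P_1$ and $P_2$ in $x$ is a nonconstant polynomial in $s$. Hence $P_1$ and $P_2$ have a common zero, and the gradient of $P$ vanishes there. This is impossible.
\end{proof}

\subsection{Joining the sheets}
For $p=(z,\mu)\in\Lambda$ and small $\eps>0$, let $p(\eps)=(z,\mu(\eps))$, where $\mu(\eps)$ is the unique zero of $D(z,\cdot,\eps)$ near $\mu$.

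\begin{definition}
Two points $p,p'\in\Lambda$ are \emph{linked} if there is a compact set in $\CC^2$ which contains, for every small $\eps>0$, a path from $p(\eps)$ to $p'(\eps)$ along which $D(\cdot,\cdot,\eps)=0$ and $\partial_\mu D(\cdot,\cdot,\eps)\ne0$.
\end{definition}

This is an equivalence relation. By the implicit function theorem, points joined by a path in $\Lambda$ are linked.

\begin{lemma}\label{cluster}
Let $z_0$ be a nondegenerate simple zero of $f^2-1$, and suppose $D(z_0,\mu_*,0)=0$. Then all points of $\Lambda$ sufficiently close to $(z_0,\mu_*)$ are linked.
\end{lemma}

\begin{proof}
\emph{Step 1}: We rescale $D$. Choose a basis $v_0,v_1$ of $\CC^2$ in which $R(z_0)=f(z_0)(1+X)$. Let $\operatorname{Ad}_t$ be conjugation by $\operatorname{diag}(t^{1/2},t^{-1/2})$, so that $\operatorname{Ad}_tX=tX$ and $\operatorname{Ad}_tY=t^{-1}Y$. We substitute
\[z=z_0+t^2s,\qquad\mu=\mu_*+tx,\qquad\eps=t^3\beta.\]
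The lower left entry of $f(z_0)R(z)$ is $c\,(z-z_0)+O((z-z_0)^2)$. Differentiating $\det R=1$ gives $c=2f(z_0)f'(z_0)\ne0$. Thus
\[\operatorname{Ad}_t\bigl(f(z_0)R(z)\bigr)=1+t(X+csY)+O(t^2).\]

Next write $U=e^{i\mu\theta}G(\theta)_V\widetilde U$ in \eqref{ode}. Then $\widetilde U'=\sum_{k\ge1}\eps^kA_k\widetilde U$, where
\[A_k=i\bigl(-\tfrac z2e^{-i\theta}\bigr)^k\,G_V^{-1}S_x^k(\mu-h)G_V\]
is a linear combination of products of at most $k+1$ elements of $\mathfrak{sl}_2$. Let $\widetilde W=1+\sum_{k\ge1}\eps^kW_k$ be the transfer matrix of this equation from $0$ to $\pi$. Each $W_k$ is a linear combination of products of at most $2k$ elements of $\mathfrak{sl}_2$, so $\operatorname{Ad}_t(\eps^kW_k)=O(t^k)$. Therefore $\operatorname{Ad}_t\widetilde W$ is holomorphic at $t=0$, and
\[\operatorname{Ad}_t\widetilde W=1+t\beta qY^2+O(t^2).\]
To find $q$, note that for $A\in\mathfrak{sl}_2$ the coefficient of $Y$ in $G^{-1}AG$ is $\det(v,Av)/\det(v_0,v_1)$. Since $W_1=\int_0^\pi A_1\,d\theta$, we can take $q$ to be $\frac i2z_0\det(v_0,v_1)^{-2}$ times the integral in \eqref{integral}. So $q\ne0$.

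We have $\pm\rho W=e^{i\pi(\mu-\mu_0)}R_V\widetilde W$, and this operator is unipotent at $(z_0,\mu_*,0)$. Combining the two expansions, we see that
\[\widetilde D(x,s,\beta,t)=t^{-2j-1}D(z_0+t^2s,\mu_*+tx,t^3\beta)\]
is holomorphic at $t=0$, with
\[\widetilde D(x,s,\beta,0)={\det}_V(i\pi x+X+csY+\beta qY^2).\]

\emph{Step 2}: We construct the paths. The polynomial $\widetilde D(\cdot,1,0,0)$ has $2j+1$ simple roots. For small $\beta_0,t_1>0$ they extend to simple zeros $x_m(\beta,t)$ of $\widetilde D(\cdot,1,\beta,t)$, for $0\le\beta\le\beta_0$ and $0\le t\le t_1$. Put
\[p_m=\bigl(z_0+t_1^2,\ \mu_*+t_1x_m(0,t_1)\bigr).\]
By \eqref{zeros}, exactly $2j+1$ sheets of $\Lambda$ tend to $(z_0,\mu_*)$. So if $t_1$ is small, each point of $\Lambda$ near $(z_0,\mu_*)$ is joined in $\Lambda$ to some $p_m$. It suffices to link the $p_m$.

For small $\eps>0$ put $t_0=(\eps/\beta_0)^{1/3}$. The path
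\[t\longmapsto\bigl(z_0+t^2,\ \mu_*+t\,x_m(\eps/t^3,t)\bigr),\qquad t_1\ge t\ge t_0,\]
starts at $p_m(\eps)$ and consists of zeros of $D(\cdot,\cdot,\eps)$ which are simple in $\mu$. In the coordinates $(x,s)$ attached to $t_0$, it ends at $(x_m(\beta_0,t_0),1)$. By Lemma~\ref{model}, the curve $\widetilde D(x,s,\beta_0,0)=0$ is irreducible. So its points $(x_m(\beta_0,0),1)$ are joined by paths on which $\partial_x\widetilde D\ne0$. By the implicit function theorem, these paths persist on $\widetilde D(x,s,\beta_0,t_0)=0$ once $t_0$ is small. This links the $p_m$.
\end{proof}

\begin{proposition}\label{linked}
Any two points of $\Lambda$ are linked.
\end{proposition}

\begin{proof}
Since $\Lambda$ covers the connected set $\Omega$, it is enough to link the points over one interior point of $\gamma$. Along $\gamma$ choose $\kappa$ continuously with $0\le\Re\kappa\le1$, so that it runs from $0$ to $1$. Label the sheets by $(k,m)$ as in \eqref{zeros}. At the endpoint $\kappa=0$, Lemma~\ref{cluster} links all sheets with the same $k$. At the endpoint $\kappa=1$, it links all sheets with the same $k+m$. Since $j\ge\frac12$, these relations link all sheets.
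\end{proof}

\begin{corollary}\label{high}
One irreducible component of $\Sigma$ contains all but finitely many levels.
\end{corollary}

\begin{proof}
Fix a real $z_*>0$ in $\Omega$, and put $g_M=z_*/(2\sqrt M)$ for large even $M$. By Lemma~\ref{apriori} there is a constant $C$ such that $|\lambda(g_M)-M|\le C$ for every level with $|\lambda(0)-M|\le2$. By Lemma~\ref{exact} and Hurwitz's theorem, $(z_*,\lambda(g_M)-M)=p(1/M)$ for one of the finitely many $p=(z_*,\mu)\in\Lambda$ with $|\mu|\le C+1$.

By Proposition~\ref{linked} and Lemma~\ref{exact}, for large $M$ the corresponding points of $\Sigma$ are joined by paths in its smooth locus. So all levels with $|\lambda(0)-M|\le2$ lie on one component $Z_M$. The spectrum of $H^\pm(0)$ contains $k+j\omega$ for all $k\ge0$ of one parity, so it meets $[M,M+2]$. Hence $Z_M=Z_{M+2}$ for large $M$.
\end{proof}

\section{Strong coupling}

In this section $g$ is real and tends to $+\infty$. Let $\varphi_k$ be the orthonormal eigenbasis of $N$, and let $b_m$ be a unit vector in $V$ with $S_xb_m=mb_m$. Recall that $S_zb_m$ is a combination of $b_{m+1}$ and $b_{m-1}$, with
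\begin{equation}\label{ladder}
|\langle b_{m\pm1},S_zb_m\rangle|^2=\tfrac14\bigl(j(j+1)-m(m\pm1)\bigr).
\end{equation}
Put $H_0=N+gQS_x$. On $\mathcal F\otimes b_m$ it acts by $(a+mg)^\dagger(a+mg)-m^2g^2$. So it has an orthonormal basis of eigenvectors $\varphi_{n,m}\otimes b_m$ with eigenvalues $n-m^2g^2$, for $n\ge0$. We call this the \emph{displaced basis}.

\begin{lemma}\label{flat}
As $|\alpha|\to\infty$ along the real line, $\langle\varphi_k,\psi\rangle\to0$ uniformly over all $k$ and all unit eigenvectors $\psi$ of $N+\alpha Q$. Consequently the matrix entries of $S_z$ in the displaced basis tend to zero uniformly.
\end{lemma}

\begin{proof}
If $E$ is the eigenvalue, the coordinates of $\psi$ satisfy
\[\sqrt k\,\psi_{k-1}+\sqrt{k+1}\,\psi_{k+1}=\alpha^{-1}(E-k)\psi_k.\]
Suppose that $|\psi_{k_0}|\ge\delta>0$ along a sequence of triples $(\alpha,\psi,k_0)$. Then $(E-k_0)/(\alpha\sqrt{k_0+1})$ is bounded, and we may assume that it converges. We may also assume that $k_0$ is constant or tends to infinity.

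In the first case a weak limit of $\psi$ is an eigenvector of $Q$. In the second case a weak limit of $(\psi_{k_0+l})_l$ is an eigenvector in $\ell^2(\ZZ)$ of $(\psi_l)\mapsto(\psi_{l-1}+\psi_{l+1})$. Neither operator has eigenvectors, which proves the first claim. The second follows by the unitary shift $a\mapsto a-mg$, with $\alpha=\pm g$.
\end{proof}

\begin{lemma}\label{res}
Let $\mathcal R=(H-E-i)^{-1}$ and $\mathcal R_0=(H_0-E-i)^{-1}$. Then $\|\mathcal R_0S_z\mathcal R_0\|\to0$ and $\|\mathcal R-\mathcal R_0\|\to0$, uniformly in $E\in\RR$. In particular, the distance from an eigenvalue of $H$ to the spectrum of $H_0$ tends to zero uniformly.
\end{lemma}

\begin{proof}
For each $L\ge1$, the operator $\mathcal R_0$ is within $1/L$ of its restriction to the span of at most $(2j+1)(2L+1)$ displaced basis vectors. So the first limit follows from Lemma~\ref{flat}. The second follows from
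\[\mathcal R-\mathcal R_0=-\omega\mathcal R_0S_z\mathcal R_0(1-\omega S_z\mathcal R).\]
If $E$ is an eigenvalue of $H$, then $\|\mathcal R\|=1$, so $\|\mathcal R_0\|\to1$. This is the last claim.
\end{proof}

Put $\tau=1/(2j^2+2)$, and call $g>0$ \emph{nonresonant} if $g^2+\tau\in\ZZ$. For $|m|\ne|m'|$, the number $|m^2-m'^2|$ is an integer between $1$ and $j^2$. So for nonresonant $g$, the numbers $n-m^2g^2$ attached to distinct pairs $(n,|m|)$, with $n\in\ZZ$, differ by at least $\tau$.

\begin{proposition}\label{below}
Let $\lambda$ be a level such that $\lambda(g)+m^2g^2\to n$, for some $m\in\{-j,\dots,j\}$ and $n\in\ZZ$. Then $\lambda(g)<n-m^2g^2$ for all large nonresonant $g$.
\end{proposition}

\begin{proof}
Throughout the proof $g$ is nonresonant. By Lemma~\ref{res} we have $n\ge0$.

\emph{Step 1}: The case $m\ne0$. Since $\Pi$ exchanges $\mathcal F\otimes b_m$ and $\mathcal F\otimes b_{-m}$, the eigenvalue $n-m^2g^2$ of $H_0$ is simple in each parity sector. By Lemma~\ref{res}, for large $g$ the operator $H^\pm$ has exactly one eigenvalue within $\tau/2$ of it. This eigenvalue is simple and equals $\lambda(g)$. We locate it with an approximate eigenvector.

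After the shift $a\mapsto a-mg$, the operator $H+m^2g^2-n$ becomes $B+\omega S_z$, where
\[B=N-n+(gQ-2mg^2)(S_x-m).\]
Let $\mathcal D$ be the algebraic span of the $\varphi_k\otimes b_{m'}$ with $m'\ne m$. On $\mathcal D$ put
\[T=(S_x-m)^{-1},\qquad A=\frac{Q}{2mg}+\frac{(N-n)T}{2mg^2},\qquad\Gamma=\frac{T(1+A+A^2)}{2mg^2}.\]
Then $B\Gamma=-1+A^3$. So for fixed $y\in\mathcal D$ we have
\[B\Gamma y=-y+O(g^{-3}),\qquad\Gamma y=\frac{Ty}{2mg^2}+O(g^{-3}).\]
Let $\Phi_0=\varphi_n\otimes b_m$ and $y_1=\omega S_z\Phi_0\in\mathcal D$. By \eqref{ladder}, $\omega S_zTy_1=-\frac12m\omega^2\Phi_0+y_2$ with $y_2\in\mathcal D$. Hence $\Phi=\Phi_0+\Gamma y_1+(2mg^2)^{-1}\Gamma y_2$ satisfies
\[(B+\omega S_z)\Phi=-\frac{\omega^2}{4g^2}\Phi+O(g^{-3}).\]
Undo the shift and project to our parity sector. The norm of the projection tends to $1/\sqrt2$, since $b_m\perp b_{-m}$. By self-adjointness,
\[\lambda(g)=n-m^2g^2-\frac{\omega^2}{4g^2}+O(g^{-3}).\]

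\emph{Step 2}: A formula in the case $m=0$. Now $j$ is an integer. Put $\delta=\lambda(g)-n$, $\Phi_0=\varphi_n\otimes b_0$ and $y=\omega S_z\Phi_0$. On the orthogonal complement of $\Phi_0$ in $\mathcal F\otimes V$, let $B=H_0-n$, and let $K$ be the compression of $\omega S_z-\delta$.

The eigenvalues $\beta$ of $B$ satisfy $|\beta|\ge\tau$, and $\sum\beta^{-2}$ is bounded. By Lemma~\ref{res}, $\|B^{-1}KB^{-1}\|\to0$. Hence $(B^{-1}K)^2\to0$, so $1+B^{-1}K$ has a uniformly bounded inverse. In particular $B+K$ is invertible. Solving the eigenvalue equation on $\Phi_0^\perp$ gives
\begin{equation}\label{schur}
\delta=-\langle y,(B+K)^{-1}y\rangle.
\end{equation}
Call a bounded family of vectors $r=r(g)\in\Phi_0^\perp$ \emph{diffuse} if its coordinates in the displaced basis tend to zero uniformly. For such a family $B^{-1}r\to0$, and therefore $(B+K)^{-1}r\to0$.

\emph{Step 3}: The case $m=0$ with $n$ odd. The Hermite polynomial of degree $n$ vanishes at $0$. So $\varphi_n=Q\chi$, with $\chi$ in the span of $\varphi_0,\dots,\varphi_{n-1}$. Let $b$ be the vector in the span of $b_1,b_{-1}$ with $S_xb=S_zb_0$. Put $\Xi=\chi\otimes b$ and $r=(N-n+K)\Xi$. Then
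\[y=\frac\omega g\bigl((B+K)\Xi-r\bigr),\qquad\langle y,\Xi\rangle=0,\]
and \eqref{schur} becomes
\[\delta=\frac{\omega^2}{g^2}\Bigl(\langle r,\Xi\rangle-\langle r,(B+K)^{-1}r\rangle\Bigr).\]
By \eqref{ladder} we have $\langle b_0,S_zb\rangle=0$ and $\langle b,S_zb\rangle=0$. So, up to $o(1)$, the vector $r$ is a fixed finite combination of the $\varphi_k\otimes b_{m'}$ with $m'\ne0$. It is diffuse by Lemma~\ref{flat}. Hence
\[g^2\delta\longrightarrow\omega^2\|b\|^2\langle\chi,(N-n)\chi\rangle<0.\]

\emph{Step 4}: The case $m=0$ with $n$ even. Put $B_1=N+gQ-n$, whose spectrum lies in $\ZZ+\tau$. The standard formula for the diagonal entries of a displacement operator gives
\[F(t):=\langle\varphi_n,e^{itB_1}\varphi_n\rangle=e^{-ig^2(t-\sin t)-g^2(1-\cos t)}L_n\bigl(2g^2(1-\cos t)\bigr),\]
where $L_n$ is the Laguerre polynomial. By dominated convergence, $F(s/g)\mathbf 1_{|s|\le\pi g}$ tends in $L^1(\RR)$ to the even function
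\[e^{-s^2/2}L_n(s^2)=\langle\varphi_n,e^{isQ}\varphi_n\rangle.\]
The integral of this function is $2\pi\varrho$, where $\varrho$ is the density at $0$ of the distribution of $Q$ in the state $\varphi_n$. Since $n$ is even, $\varrho>0$. For $\beta\in\ZZ+\tau$ we have
\[\frac1\beta=\frac1{2\sin\pi\tau}\int_{-\pi}^\pi e^{-i\pi\tau\operatorname{sgn}t}e^{it\beta}\,dt.\]
It follows that $g\langle\varphi_n,B_1^{-1}\varphi_n\rangle\to\pi\varrho\cot\pi\tau$. Conjugation by $(-1)^N$ gives the same limit with $Q$ replaced by $-Q$. Therefore
\[g\langle y,B^{-1}y\rangle\longrightarrow\tfrac12\omega^2j(j+1)\,\pi\varrho\cot\pi\tau>0.\]

It remains to bound the effect of $K$. With $u=B^{-1}y$, formula \eqref{schur} reads
\[\delta=-\langle y,B^{-1}y\rangle+\langle u,Ku\rangle-\langle Ku,(B+K)^{-1}Ku\rangle.\]
The weights of $\varphi_n$ in the eigenbasis of $B_1$ are $\frac1{2\pi}\int_{-\pi}^\pi F(t)e^{-it\beta}dt=O(1/g)$. So the coordinate of $\sqrt g\,u$ on a displaced basis vector with eigenvalue $\beta$ is $O(1/|\beta|)$. Thus $\sqrt g\,u$ is bounded, and is within $O(L^{-1/2})$ of a vector with $O(L)$ nonzero coordinates, uniformly in $g$. Lemma~\ref{flat} now shows that $\sqrt g\,Ku$ is diffuse, and that the last two terms above are $o(1/g)$. So $g\delta$ has a negative limit.
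\end{proof}

\section{Proof of Main Theorems}

\subsection{Components with finitely many levels}
Eigenvalues might a priori escape to infinity at finite complex $g$. We control this with subharmonic functions, as in the scarcity theorems of spectral theory \cite{Au}.

\begin{lemma}\label{alg}
Let $Z$ be a component of $\Sigma$ containing only finitely many distinct levels $\lambda_1,\dots,\lambda_d$. Then $d\ge1$, and the elementary symmetric functions of the $\lambda_i$ are polynomials in $g$.
\end{lemma}

\begin{proof}
Let $Z_g$ be the fiber of $Z$ over $g\in\CC$, each point being counted with the local degree of the projection. For all real $g$ outside a countable set, $Z_g$ consists of the $d$ simple points $\lambda_i(g)$. Put
\[\psi_k(g)=\sup\bigl(-\Re(E_1+\dots+E_k)\bigr),\]
the supremum being over the $k$-element submultisets of $Z_g$. It is $-\infty$ if there are none.

We claim that $\psi_k$ is subharmonic or identically $-\infty$. Fix $g_0$ and $A>0$, and choose a large circle avoiding the spectrum at $g_0$. By Lemma~\ref{apriori}, the points of $Z_g$ outside the circle do not affect $\max(\psi_k,-A)$ near $g_0$. The points inside are the roots of a reduced monic polynomial with holomorphic coefficients. So $\max(\psi_k,-A)$ is continuous, and outside a discrete set it is locally a maximum of finitely many harmonic functions. It is therefore subharmonic. Letting $A\to\infty$ proves the claim.

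By Fact~\ref{polar} we get $\psi_{d+1}\equiv-\infty$. So every fiber has at most $d$ points, and $d\ge1$. The set $\mathcal E=\{\psi_d=-\infty\}$, where the fiber has fewer than $d$ points, is closed and polar. Off $\mathcal E$, the elementary symmetric functions of $Z_g$ are holomorphic.

Let $T$ be the sum of the points of $Z_g$. By Lemma~\ref{apriori}, $\Re T\ge-C(1+|g|^2)$. On any disc, $1/(T+A)$ is bounded with positive real part if $A$ is large. It extends across $\mathcal E$, and the extension has no zeros by the open mapping theorem. So $T$ is entire, and it is a polynomial by the Borel--Carath\'eodory inequality. Lemma~\ref{apriori} now gives
\[\sum_{E\in Z_g}|E|\le3\Re T(g)+4d\,c(g)\qquad(g\notin\mathcal E).\]
Hence all the elementary symmetric functions extend to entire functions of polynomial growth.
\end{proof}

\begin{proposition}\label{infinite}
Every component of $\Sigma$ contains infinitely many levels.
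\end{proposition}

\begin{proof}
Suppose not, and let $\lambda_1,\dots,\lambda_d$ be as in Lemma~\ref{alg}. Each $\lambda=\lambda_i$ is algebraic, so it has a Puiseux expansion at $+\infty$. We claim that $\lambda+m^2g^2$ tends to an integer for some $m\in\{-j,\dots,j\}$.

Otherwise each of these functions either tends to a noninteger, or has leading term $cg^\beta$ with $c\ne0$ and $\beta>0$. In the latter case it is equidistributed modulo $1$, by Weyl's criterion and an integration by parts. So for small $\delta>0$, the set of $g>0$ for which some $\lambda(g)+m^2g^2$ is within $\delta$ of an integer has upper density at most $2\delta(2j+1)<1$. But this set contains all large $g$, by Lemma~\ref{res}. This proves the claim.

Thus $\lambda_i+m_i^2g^2\to n_i$ for suitable $m_i$ and integers $n_i$. The function
\[\sum_{i=1}^d\bigl(\lambda_i(g)+m_i^2g^2-n_i\bigr)\]
is a polynomial tending to zero, so it vanishes identically. By Proposition~\ref{below}, every term is negative for large nonresonant $g$. Since $d\ge1$, this is a contradiction.
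\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{high}, one component of $\Sigma$ contains all but finitely many levels. Each level lies on only one component, so by Proposition~\ref{infinite} there is no other.

To see that $\Sigma^+\ne\Sigma^-$, take $z$ in the interior of $\gamma$. Then $\kappa$ is not real, so the sets \eqref{zeros} for the two signs are disjoint. The claim follows from Lemma~\ref{exact} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By Lemma~\ref{res}, $H^\pm(g)$ has a simple eigenvalue near $-j^2g^2$ for large nonresonant $g$. So by Theorem~\ref{main} and Fact~\ref{kato}, the points of $\Sigma^\pm$ at which $E$ is an algebraically simple eigenvalue of $H(g)$ form a connected set with discrete complement. At these points $p(g)$ acts on the eigenline by $0$ or $1$. This value is locally constant, so it depends only on the sign. For all real $g$ outside a countable set, these eigenlines span a dense subspace. This determines $p(g)$ for such $g$, and hence for all $g$.

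(2) We use the notation of the proof of Corollary~\ref{high}. Link each of the finitely many points $p$ there to a different point of $\Lambda$ over $z_*$. For large $M$ and $|\lambda(0)-M|\le2$, we obtain a loop based at $g_M$ and contained in a disc $|g|\le C'M^{-1/2}$, with $C'$ independent of $M$. Along this loop $\lambda$ continues analytically to a different value. So the radius of convergence is at most $C'M^{-1/2}$.
\end{proof}

\begin{thebibliography}{MSW80}

\bibitem[Aup91]{Au} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, 1991.

\bibitem[BB98]{BB} C. M. Bender and S. Boettcher, \emph{Quasi-exactly solvable quartic potential}, J. Phys. A \textbf{31} (1998), L273--L277.

\bibitem[BW69]{BW} C. M. Bender and T. T. Wu, \emph{Anharmonic oscillator}, Phys. Rev. \textbf{184} (1969), 1231--1260.

\bibitem[Bra11]{Br1} D. Braak, \emph{Integrability of the Rabi model}, Phys. Rev. Lett. \textbf{107} (2011), 100401.

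\bibitem[Bra13]{Br2} D. Braak, \emph{Solution of the Dicke model for $N=3$}, J. Phys. B \textbf{46} (2013), 224007.

\bibitem[Dic54]{Di} R. H. Dicke, \emph{Coherence in spontaneous radiation processes}, Phys. Rev. \textbf{93} (1954), 99--110.

\bibitem[DM06]{DM} P. Djakov and B. Mityagin, \emph{Trace formula and spectral Riemann surfaces for a class of tri-diagonal matrices}, J. Approx. Theory \textbf{139} (2006), 293--326.

\bibitem[EG09a]{EG1} A. Eremenko and A. Gabrielov, \emph{Analytic continuation of eigenvalues of a quartic oscillator}, Comm. Math. Phys. \textbf{287} (2009), 431--457.

\bibitem[EG09b]{EG2} A. Eremenko and A. Gabrielov, \emph{Irreducibility of some spectral determinants}, arXiv:0904.1714.

\bibitem[Kat76]{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[MSW80]{MSW} J. Meixner, F. W. Sch\"afke and G. Wolf, \emph{Mathieu Functions and Spheroidal Functions and Their Mathematical Foundations}, Lecture Notes in Math. 837, Springer, 1980.

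\bibitem[Pen+14]{P+} J. Peng, Z. Ren, D. Braak et al., \emph{Solution of the two-qubit quantum Rabi model and its exceptional eigenstates}, J. Phys. A \textbf{47} (2014), 265303.

\bibitem[Ran95]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[Sha26]{Sh} B. Shapiro, \emph{Reducibility of spectral curves of finite Jacobi pencils}, arXiv:2605.14817.

\bibitem[Shi65]{Shi} J. H. Shirley, \emph{Solution of the Schr\"odinger equation with a Hamiltonian periodic in time}, Phys. Rev. \textbf{138} (1965), B979--B987.

\bibitem[Vol04]{Vo} H. Volkmer, \emph{On Riemann surfaces of analytic eigenvalue functions}, Complex Var. Theory Appl. \textbf{49} (2004), 169--182.

\end{thebibliography}

\end{document}
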